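\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Weyl}{\mathrm{Weyl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\spn}{\mathrm{sn}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\n}{\noindent}

\begin{document}

\title{Cubic surfaces, trace forms and spinor norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\medskip

Let $k$ be a field of characteristic $\neq 2$. A smooth cubic surface $V$ over $k$ carries two quadratic forms: the cup-product form $q_{7,V}$ on $H^1(V,\Omega^1_V)$, and the trace form $q_{27,V}$ of the \'etale algebra of its lines. Bayer-Fluckiger and Serre ([BS 19], Theorems 3 and 7) proved that there is a form $q$ of rank 5 such that
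$$q_{7,V}=\qf{1,-1}+\qf{-1}q,\qquad q_{27,V}=\lambda^2q+\qf{1,2}q+6+\qf2.\leqno(*)$$
(Our $q$ is their $\qf2q_{5,V}$.) We complete their theorem to a necessary and sufficient condition, valid over every such field:

\smallskip

{\it A pair of quadratic forms comes from a smooth cubic surface over $k$ if and only if it is given by $(*)$, where $q$ has rank $5$ and takes five values whose product is $1$.}

\smallskip

The new condition on $q$ is a statement about spinor norms (\S1). It is not automatic, and it cannot be expressed by the vanishing of Witt invariants or of cohomological invariants mod 2 (\S6).

The main step is the description of all the twists of the unit form by $\Weyl({\sf D}_n)$, $n$ odd (\S2). It gives the corresponding result for the Picard lattices of del Pezzo surfaces (\S3). In \S4 we derive the second formula of $(*)$ from a simpler one, $q_{28}=\lambda^2q+7$, for the 28 bitangents of a plane quartic. The geometric statements are in \S5; they cover del Pezzo surfaces of every degree. The last section also answers the second question of [BS 19], \S7.4, and finds the degrees in which a formula such as $(*)$ can exist.

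\smallskip

The closest earlier classification is Serre's description of the trace forms of rank $\leqslant 7$ ([Se 03], Chap.~IX); its rank 4 case is the case $n=3$ of \S2. The invariants of Weyl groups and their splitting principle have been studied by Hirsch [Hi 18] and Gille--Hirsch [GH 19], and the cup-product form of a hypersurface has been computed from its equation by Levine, Pepin Lehalleur and Srinivas [LPS 21]. Those papers do not determine which forms occur, and our proofs do not depend on them.

\bigskip

{\bf \S1. Admissible quadratic forms.}

\medskip

1.1. {\it Notation.}

\smallskip

Quadratic forms are non-degenerate, and are identified with symmetric bilinear forms by $q(x)=q(x,x)$. A {\it value} of $q$ is a non-zero element of $k$ of the form $q(x)$. We compute in the Witt-Grothendieck ring, where an integer $n$ stands for $n\qf1$, and we often use the relation $\qf{2,2}=\qf{1,1}$.

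The spinor norm $\spn:\Or(q)\to k^\times/k^{\times2}$ is the homomorphism which takes the reflection in a vector $x$ to $q(x)$. We need three classical results.

\smallskip

(1.1) (Springer; [La 05], VII.2) {\it A form which becomes isotropic over an extension of odd degree is isotropic.}

\smallskip

(1.2) (Knebusch; [La 05], VII.5.1) {\it If $K/k$ is a field extension of degree $m$, and if $a$ is a value of $q$ over $K$, then $N_{K/k}(a)$ is a product of $m$ values of $q$ over $k$.}

\smallskip

(1.3) (Zassenhaus [Za 62]) {\it If $g\in\SO(q)$ and $1+g$ is invertible, then $\spn(g)$ is the class of $\det\frac{1+g}2$.}

\medskip

1.2. {\it Definition and first properties.}

\smallskip

We call a form {\it admissible} if $1$ is a product of an odd number of its values. Since a value may be multiplied by any square, it is enough that such a product be a square.

\medskip

\n{\bf Lemma 1.} {\it For a form $q$ of odd rank $n$, the following are equivalent}:

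(a) {\it $q$ is admissible.}

(b) {\it $1$ is a product of $n$ values of $q$.}

(c) {\it $\det q$ is the spinor norm of an element of $\SO(q)$.}

\smallskip

\n{\it Proof.} Condition (a) says that some $u\in\Or(q)$ has $\det u=-1$ and $\spn(u)=1$. This is equivalent to (c), because $-1$ has determinant $-1$ and spinor norm $\det q$. By the Cartan-Dieudonn\'e theorem, such a $u$ is a product of an odd number $\leqslant n$ of reflections. Adding pairs of equal values, we get (b). Clearly (b) implies (a).

\medskip

\n{\bf Lemma 2.} {\it A form which becomes admissible over an extension $K/k$ of odd degree is admissible.}

\smallskip

\n{\it Proof.} If $1$ is a product of $m$ values over $K$, then $1=N_{K/k}(1)$ is a product of $m[K:k]$ values over $k$, by (1.2).

\medskip

1.3. {\it Examples.}

\smallskip

a) A form which represents 1 is admissible. This applies to every form of rank $\geqslant2$ over a finite field. Over a number field, the Hasse-Minkowski theorem shows that a form of rank 5 is admissible if and only if it is not negative definite at any real place.

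\smallskip

b) If all forms of rank 10 over $k$ are isotropic, then every form $q$ of rank 5 is admissible. Indeed $q+\qf{-\det q}q$ is isotropic; so either $q$ is isotropic, and represents 1, or $\det q$ is a product of two values, and Lemma 1 applies.

\smallskip

c) Let $k=k_0(a_1,\dots,a_4)$ be a rational function field, with its monomial valuation $k^\times\to\Z^4$ (lexicographic order). Consider
$$q'=\qf{a_1,a_2,a_3,a_1a_2a_3,a_4},\qquad q''=\qf{a_1,a_2,a_3,a_4,a_1a_2a_3a_4}.$$
In each form, the valuations of the five coefficients are distinct mod 2. Hence the valuation of any value is congruent mod 2 to that of a coefficient. For $q'$, these valuations all have an odd sum of coordinates, so that {\it $q'$ is not admissible}. The form $q''$ is admissible, but 1 is not a product of one or of three of its values. Thus the number five in the Introduction cannot be lowered.

\bigskip

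{\bf \S2. Twists by} $\Weyl({\sf D}_n)$.

\medskip

2.1. {\it Twists.}

\smallskip

Let $k_s$ be a separable closure of $k$, and put $\Gamma_k=\Gal(k_s/k)$. Suppose that a finite group $G$ acts on a quadratic space $(M,f)$, and let $\varphi:\Gamma_k\to G$ be a continuous homomorphism. The twist $f_\varphi$ is the form induced by $f$ on the fixed points of $k_s\otimes M$ under $a\otimes x\mapsto\gamma(a)\otimes\varphi(\gamma)x$, cf.\ [BS 19], \S5.1. Twisting commutes with sums and tensor operations. If $T$ is a finite $G$-set, the twist of the unit form on $k^T$ is the trace form of the \'etale algebra defined by $T$ and $\varphi$.

The simplest twists are those by commuting reflections:

\smallskip

(2.1) {\it Let $\beta_1,\dots,\beta_s$ be mutually orthogonal non-isotropic vectors whose reflections come from a subgroup of $G$ of order $2^s$, and let $a_1,\dots,a_s\in k^\times$. Let $\varphi(\gamma)$ be the product of the reflections in those $\beta_i$ for which $\gamma\sqrt{a_i}=-\sqrt{a_i}$. Then $f_\varphi$ is obtained from $f$ by replacing each $\qf{f(\beta_i)}$ by $\qf{a_if(\beta_i)}$.}

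\smallskip

Let now $(M,q)$ be a quadratic space of rank $n$. We call $q$ a {\it ${\sf D}_n$-twist} if it is a twist of the unit form by a homomorphism $\Gamma_k\to\Weyl({\sf D}_n)$. This means that $k_s\otimes M$ has an orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$ on which $\Gamma_k$ acts by signed permutations $\varphi(\gamma)$, with an even number of sign changes.

For any orthonormal basis on which $\Gamma_k$ acts by signed permutations, and any $\delta\in k_s^\times$ with $\delta^2\in k$, the action on $\varepsilon_1\wedge\dots\wedge\varepsilon_n$ shows that
$$\delta^2=\det q\ \text{ in }k^\times/k^{\times2}\iff\gamma\delta=\det\varphi(\gamma)\cdot\delta\ \text{ for all }\gamma\in\Gamma_k.\leqno(2.2)$$

\n{\bf Theorem 1.} {\it Let $n\geqslant3$ be odd. A quadratic form of rank $n$ is a ${\sf D}_n$-twist if and only if it is admissible.}

\smallskip

If $k$ is finite, there are two forms of rank $n$. Both are admissible, and both are ${\sf D}_n$-twists, by (2.1) with $s=1$. In \S\S2.2 and 2.3, we assume that $k$ is infinite.

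\medskip

2.2. {\it Proof that a ${\sf D}_n$-twist is admissible.}

\smallskip

The set of roots $\alpha=\pm\varepsilon_i\pm\varepsilon_j$ $(i<j)$ is stable under $\Gamma_k$. Choose $x\in M$ such that $q(x,\alpha)\neq0$ for every root $\alpha$. The vector $v_\alpha=q(x,\alpha)\alpha$ depends only on the pair $\{\alpha,-\alpha\}$, so it is rational over the field of definition $k_\alpha$ of that pair. Hence $q(v_\alpha)=2q(x,\alpha)^2$ is a value of $q$ over $k_\alpha$.

Apply (1.2) to one pair in each orbit of $\Gamma_k$, and multiply the results. There are $N=n(n-1)$ pairs, so
$$\prod_{\alpha>0}q(v_\alpha)=2^N\Delta^2,\qquad\text{where }\ \Delta=\prod_{\alpha>0}q(x,\alpha),$$
is a product of $N$ values of $q$ over $k$. The product of the positive roots is anti-invariant under the Weyl group; hence $\gamma\Delta=\det\varphi(\gamma)\cdot\Delta$, and $\Delta^2$ represents $\det q$ by (2.2). As $N$ is even, $\det q$ is a product of an even number of values. It is also a product of $n$ values, and $n$ is odd. Therefore $q$ is admissible.

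\medskip

2.3. {\it Proof that an admissible form is a ${\sf D}_n$-twist.}

\smallskip

We shall take for the $\varepsilon_i$ the eigenvectors of a suitable self-adjoint operator. Put $n=2m+1$.

\smallskip

{\it Choice of a rotation.} By Lemma 1, there is $g_0\in\SO(q)$ with $\spn(g_0)=\det q$. The $k$-points of the group $\SO(q)$ are Zariski dense (Cayley transform). The map $u\mapsto u^2$ of that group into itself is dominant, since every semisimple element is a square over an algebraic closure. We can thus choose $u\in\SO(q)$ in such a way that $g=g_0u^2$ has $n$ distinct eigenvalues. They are of the form
$$1,\ z_1,\ z_1^{-1},\ \dots,\ z_m,\ z_m^{-1},\qquad\text{with }z_i\in k_s^\times,\ z_i\neq\pm1,$$
and we still have $\spn(g)=\det q$.

\smallskip

{\it The operator.} We write $g$ as a product of two involutions, as in Wonenburger [Wo 66]. Since its eigenvalues are distinct, there is $v\in M$ such that the vectors $v_i=g^iv$ $(i\in\Z)$ span $M$. We have $q(v_i,v_j)=q(v_{-i},v_{-j})$. As $q$ is non-degenerate, there is an isometry $\tau$ of $M$ with $\tau v_i=v_{-i}$ for all $i$. It satisfies $\tau^2=1$ and $\tau g\tau=g^{-1}$. Both $\tau$ and $g\tau$ are orthogonal involutions, hence are self-adjoint. Put
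$$A=\tau+g\tau.$$
Then $A$ is self-adjoint, and $A^2=2+g+g^{-1}$.

On the line fixed by $g$, the operator $A$ acts by $\mu_0=2$ or $-2$. It exchanges the eigenlines of $g$ for $z_i$ and $z_i^{-1}$; on their sum, its eigenvalues are therefore $\mu_i$ and $-\mu_i$, where
$$\mu_i^2=2+z_i+z_i^{-1}=(1+z_i)(1+z_i^{-1}).$$
The elements $\mu_1^2,\dots,\mu_m^2$ are distinct, and different from 0 and 4. So $A$ has $n$ distinct eigenvalues, all in $k_s$. Its eigenlines are mutually orthogonal, hence non-isotropic, and we may choose an orthonormal basis $(\varepsilon_i)$ of $k_s\otimes M$ made of eigenvectors. The group $\Gamma_k$ acts on it by signed permutations $\varphi(\gamma)$.

\smallskip

{\it The signs.} Let $\sgn(\gamma)$ be the signature of the permutation underlying $\varphi(\gamma)$, that is, of the action of $\gamma$ on the eigenvalues of $A$. This action fixes $\mu_0$, and permutes the pairs $\{\mu_i,-\mu_i\}$. Its signature is $-1$ exactly when an odd number of the $\gamma\mu_i$ belong to $\{-\mu_1,\dots,-\mu_m\}$. Hence $\mu=\mu_1\cdots\mu_m$ satisfies
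$$\gamma\mu=\sgn(\gamma)\mu.$$
On the other hand $\mu^2=2^{2m}\det\frac{1+g}2$, whose class is $\spn(g)=\det q$ by (1.3). Now (2.2) gives $\det\varphi(\gamma)=\sgn(\gamma)$. This means that $\varphi(\gamma)$ has an even number of sign changes, and Theorem 1 is proved.

\medskip

\n{\it Remark.} When $n=5$, the permutations that occur lie in a dihedral group of order 8. The image of the homomorphism $\varphi$ we have constructed is then a 2-group.

\bigskip

{\bf \S3. Twists of the del Pezzo lattices.}

\medskip

3.1. {\it The lattices} (cf.\ [Ma 74], Chap.~IV, and [De 80]).

\smallskip

Let $3\leqslant r\leqslant8$, and put $d=9-r$. Let $L_r$ be the lattice with orthogonal basis $\ell,e_1,\dots,e_r$, where $\ell\cdot\ell=1$ and $e_i\cdot e_i=-1$. The vector $h=3\ell-\sum e_i$ has $h\cdot h=d$.

The {\it roots} are the $\alpha\in L_r$ with $\alpha\cdot h=0$ and $\alpha\cdot\alpha=-2$. They generate $h^\perp$, and form a system of type ${\sf A}_1\times{\sf A}_2$, ${\sf A}_4$, ${\sf D}_5$, ${\sf E}_6$, ${\sf E}_7$, ${\sf E}_8$ respectively. Its Weyl group $G_r$ is the group of isometries of $L_r$ fixing $h$. Let $Y_r$ be the set of {\it exceptional classes}, i.e.\ of the $y\in L_r$ with $y\cdot h=1$ and $y\cdot y=-1$.

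If $\varphi:\Gamma_k\to G_r$ is a continuous homomorphism, we write $f_\varphi$ for the twist of the form $f$ of $k\otimes L_r$, and $t_\varphi$ for the trace form attached to $Y_r$.

\medskip

\n{\bf Theorem 2.} {\it The forms $f_\varphi$ are exactly the forms $f_0+\qf{-1}q$, where $f_0$ and $q$ are as in the following table}:

\begin{center}
\begin{tabular}{c|c|c|c}
$d$ & $f_0$ & rank of $q$ & condition on $q$\\ \hline
6 & $\qf{1,-1}$ & 2 & none\\
5 & $\qf{1,-1}$ & 3 & admissible\\
4 & $\qf{1}$ & 5 & admissible\\
3 & $\qf{1,-1}$ & 5 & admissible\\
2 & $\qf{2}$ & 7 & none\\
1 & $\qf{1}$ & 8 & none
\end{tabular}
\end{center}

By Witt's cancellation theorem, $q$ is determined by $f_\varphi$; we denote it by $q_\varphi$.

\medskip

3.2. {\it Proof when $d=1,2,4$.}

\smallskip

Here $d$ is invertible in $k$, so $k\otimes L_r$ is the orthogonal sum of $kh$ and $k\otimes h^\perp$. The first summand gives $\qf d=f_0$. If $d=1$ or $2$, there are $r$ mutually orthogonal roots, and (2.1) shows that every form $q$ of rank $r$ occurs. If $d=4$, the lattice $h^\perp$, with the opposite scalar product, is the lattice ${\sf D}_5$, which has index 2 in $\Z^5$. The forms $q$ which occur are thus the ${\sf D}_5$-twists, and we apply Theorem 1.

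\medskip

3.3. {\it Proof when $d=3,5,6$.}

\smallskip

Put $n=r-1$, so that $n=5,3,2$ respectively. The vector $c=\ell-e_1$ satisfies $c\cdot c=0$ and $c\cdot h=2$; hence $c$ and $h$ span a hyperbolic plane of $k\otimes L_r$. Its orthogonal complement has the basis
$$\varepsilon_i=e_i-c/2\quad(2\leqslant i\leqslant r),\qquad\text{with }\ \varepsilon_i\cdot\varepsilon_j=-\delta_{ij}.$$
The vectors $\pm\varepsilon_i\pm\varepsilon_j$ $(i<j)$ are roots. Their reflections generate a subgroup $H\simeq\Weyl({\sf D}_n)$ of $G_r$, which fixes $c$ and $h$. The index of $H$ is $51840/1920=27$, $120/24=5$ or $12/4=3$; it is odd.

The homomorphisms with values in $H$ give the forms $\qf{1,-1}+\qf{-1}q$, where $q$ runs through the ${\sf D}_n$-twists. So all the forms of the table occur, by Theorem 1 if $n=3$ or $5$, and by (2.1) if $n=2$.

Conversely, let $\varphi$ be arbitrary. The group $\Gamma_k$ has an orbit of odd order in $G_r/H$. There is thus an extension $K/k$ of odd degree such that the restriction of $\varphi$ to $\Gamma_K$ is conjugate to a homomorphism into $H$. By (1.1), $f_\varphi$ is isotropic; write it as $\qf{1,-1}+\qf{-1}q$. By cancellation, $q$ becomes a ${\sf D}_n$-twist over $K$. If $n=3$ or $5$, it is admissible over $K$ by Theorem 1, hence over $k$ by Lemma 2.

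\bigskip

{\bf \S4. The trace forms of rank $28$ and $27$.}

\medskip

4.1. {\it The case of ${\sf E}_7$.}

\smallskip

Let $r=7$. The 56 exceptional classes fall into 28 pairs $\{y,h-y\}$. Let $B$ be the set of these pairs, $q_{28}$ the unit form on $k^B$, and $q_{28,\varphi}$ its twist.

\medskip

\n{\bf Theorem 3.} {\it For every $\varphi:\Gamma_k\to G_7$, we have $q_{28,\varphi}=\lambda^2q_\varphi+7$.}

\smallskip

\n{\it Proof.} If $q$ is a form of rank $n$ on $M$, let $S^2q$ be the restriction of $q\otimes q$ to the symmetric tensors. A diagonalization of $q$ shows that
$$S^2q=n+\qf2\lambda^2q.\leqno(4.1)$$

Take $M=k\otimes h^\perp$, and let $q$ be the restriction of $-f$. For $b=\{y,h-y\}\in B$, the vector $\omega=y-h/2$ of $M$ is defined up to sign; so $u_b=\omega\otimes\omega$ depends only on $b$. We have $q(\omega)=3/2$. Two classes $y,y'$ in different pairs have $y\cdot y'=0$ or $1$, whence $q(\omega,\omega')=\pm1/2$. Thus
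$$(q\otimes q)(u_b,u_{b'})=2\delta_{bb'}+1/4.$$
Let $(e_b)$ be the standard basis of $k^B$. The vectors $(e_b,1)$ of $k^B\oplus k$, with the form $\qf2q_{28}+\qf{1/4}$, have the same Gram matrix as the $u_b$. They are a basis of the hyperplane orthogonal to the invariant vector $(\sum e_b,-8)$, on which the form takes the value 72.

Suppose first that the characteristic is not 3. The Gram matrix is then invertible, so the 28 tensors $u_b$ are a basis of the space of symmetric tensors. We obtain a $G_7$-equivariant isometry
$$\qf2q_{28}+\qf1\simeq S^2q+\qf2,\leqno(4.2)$$
where $G_7$ acts trivially on the two summands of rank 1. Twist by $\varphi$, use (4.1), and multiply by $\qf2$. This gives $q_{28,\varphi}=\lambda^2q_\varphi+6\qf2+1=\lambda^2q_\varphi+7$.

In characteristic 3, choose a complete discrete valuation ring $R$ of characteristic 0 with residue field $k$. The Galois extension of $k$ defined by $\varphi$ lifts to an unramified Galois extension of $R$. Hence both sides of the formula lift to unimodular forms over $R$, which are isometric over the fraction field by the first case. The first residue homomorphism ([La 05], VI.1) shows that their reductions have the same Witt class. Having the same rank, they are isometric.

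\medskip

\n{\it Remark.} The tensors $\omega\otimes\omega$ are the classical tool for bounding the number of equiangular lines, cf.\ [LS 73]. A relation between the lines of a cubic and a symmetric square also appears in Galkin--Shinder [GS 14].

\medskip

4.2. {\it The case of ${\sf E}_6$.}

\smallskip

We recover Theorem 4 of [BS 19], without the splitting principle:

\medskip

\n{\bf Corollary.} {\it For every $\varphi:\Gamma_k\to G_6$, we have $t_\varphi=\lambda^2q_\varphi+\qf{1,2}q_\varphi+6+\qf2$.}

\smallskip

\n{\it Proof.} We have $L_7=L_6\oplus\Z e_7$, and $G_6$ is the stabilizer of $e_7$ in $G_7$. Let $\psi$ be $\varphi$, viewed as a map into $G_7$. Every pair of $B$, except the one containing $e_7$, has exactly one element orthogonal to $e_7$; these elements make up $Y_6$. Hence $q_{28,\psi}=t_\varphi+1$. From $f_\psi=f_\varphi+\qf{-1}$ and $\qf{1,-1}=\qf{2,-2}$, we get $q_\psi=q_\varphi+\qf{1,2}$. It remains to expand $\lambda^2q_\psi$ in Theorem 3.

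\bigskip

{\bf \S5. Del Pezzo surfaces and cubic surfaces.}

\medskip

5.1. Let $X$ be a del Pezzo surface over $k$, of degree $d=9-r\leqslant6$. Its exceptional curves are defined over $k_s$ ([Co 88]). A {\it marking} is an isometry $\theta:L_r\to\Pic(X_{k_s})$ which takes $h$ to the anticanonical class. The action of $\Gamma_k$ then gives a homomorphism $\varphi:\Gamma_k\to G_r$, whose conjugacy class depends only on $X$; we say that $X$ is {\it of type} $\varphi$.

Put $f_X=f_\varphi$ and $t_X=t_\varphi$. The first form is the cup-product form of $H^1(X,\Omega^1_X)$, cf.\ [BS 19], \S7.3, and the second one is the trace form of the exceptional curves. The surfaces of degree 3 are the smooth cubic surfaces $V$, and for them $f_V=q_{7,V}$ and $t_V=q_{27,V}$.

\medskip

5.2. {\it Construction of surfaces.}

\smallskip

We blow up points of a cuspidal cubic. This is a known method: it is used by Shioda [Sh 91], following N\'eron, and Karras [Ka 26] gives the descent argument for degree 1 over finite fields. For cubic surfaces with a rational line, see also Elsenhans--Jahnel [EJ 17], \S7. We include a proof of the version we need.

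\medskip

\n{\bf Lemma 3.} {\it Let $\varphi:\Gamma_k\to G_r$ be given. Suppose that there is a homomorphism $\chi:L_r\to k_s$ which does not vanish on any root, and which satisfies $\chi(\varphi(\gamma)v)=\gamma\chi(v)$ for all $\gamma\in\Gamma_k$, $v\in L_r$. Then there is a del Pezzo surface over $k$ of type $\varphi$. Such a $\chi$ always exists when $k$ is infinite.}

\smallskip

\n{\it Proof.} Let $C$ be the cubic $y^2z=x^3$ over $k$. We have $\Pic(C_{k_s})=\Z\times k_s$, compatibly with $\Gamma_k$, the class of the smooth point $P(a)=(a:1:a^3)$ being $(1,a)$. Define a {\it model} to be a marked del Pezzo surface $(X,\theta)$ over $k_s$, together with an embedding $\iota$ of $C_{k_s}$ in $X$ as an anticanonical divisor, such that
$$\iota^*\theta(v)=(h\cdot v,\chi(v))\quad\text{for every }v\in L_r.$$

{\it A model exists.} Embed $C_{k_s}$ in $\PP_2$ by the line bundle of class $(3,\chi(\ell))$, and blow up the points $P(\chi(e_i))$. They are distinct, since the $e_i-e_j$ are roots. The strict transform of $C$ is an irreducible anticanonical curve of self-intersection $d>0$. If it were not ample, Nakai's criterion would give, over an algebraic closure, an irreducible curve $D$ disjoint from it. The Hodge index theorem and the adjunction formula would give $D\cdot D=-2$. The class of $D$ would then be a root killed by $\chi$, contrary to the hypothesis.

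\smallskip

{\it It is unique, up to a unique isomorphism.} In any model, the linear system $\theta(\ell)$ presents $X$ as a blow-up of $\PP_2$ at $r$ points, with exceptional curves of classes $\theta(e_i)$. The $i$-th curve has intersection number 1 with $C$; so it meets $C$ transversally at one smooth point, which must be $P(\chi(e_i))$. The map $C_{k_s}\to\PP_2$ is therefore an embedding as a cubic, given by the class $(3,\chi(\ell))$. Thus the model is the one constructed above. An automorphism of it comes from an automorphism of $\PP_2$ fixing $C$ pointwise, and is trivial.

\smallskip

{\it Descent.} If $(X,\theta,\iota)$ is our model and $\gamma\in\Gamma_k$, the equivariance of $\chi$ shows that $({}^\gamma X,\ {}^\gamma\theta\circ\varphi(\gamma)^{-1},\ {}^\gamma\iota)$ is also a model. We get isomorphisms ${}^\gamma X\to X$, which satisfy the cocycle condition by uniqueness. They are a continuous descent datum, because the model is defined over the fixed field of $\ker\varphi$. This datum is effective, since it preserves the ample anticanonical bundle. The resulting surface over $k$ is of type $\varphi$.

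\smallskip

Finally, the equivariant homomorphisms are a $k$-form of the $k_s$-vector space $\Hom(L_r,k_s)$. If $k$ is infinite, they are Zariski dense in it. Each root is a primitive vector of $L_r$, so it defines a non-zero linear form on that space. This proves the last assertion.

\medskip

\n{\bf Theorem 4.} {\it Let $k$ be any field of characteristic $\neq2$, and let $1\leqslant d\leqslant6$. The forms $f_X$ of the del Pezzo surfaces of degree $d$ over $k$ are exactly those listed in Theorem $2$.}

\smallskip

\n{\it Proof.} If $k$ is infinite, combine Theorem 2 and Lemma 3.

If $k$ is finite, there are only two forms of rank $r+1$, distinguished by their determinants. It is enough to construct two surfaces for which the Frobenius element has opposite determinants on $L_r$. For $s=r$ and $s=r-1$, let it permute $e_1,\dots,e_s$ cyclically, and fix the other basis vectors. Let $\chi$ take $e_1,\dots,e_s$ to a normal basis of the extension of degree $s$ of $k$, in the corresponding order, and take the other basis vectors to 0. Up to sign and permutation of the $e_i$, the roots are
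$$e_1-e_2,\quad \ell-e_1-e_2-e_3,\quad 2\ell-e_1-\dots-e_6,\quad 3\ell-2e_1-e_2-\dots-e_8,$$
as far as $r$ allows. In each of them, at least two of the $e_i$ have coefficient $\pm1$, and one of these has $i\leqslant s$. So $\chi$ does not vanish on any root, and Lemma 3 applies.

\medskip

\n{\it Remark.} The degrees $d\geqslant7$ are immediate, as $\Gamma_k$ can only exchange two exceptional curves or two rulings. With $a\in k^\times$ arbitrary, the forms $f_X$ are $\qf{1,-2,-2a}$ for $d=7$, $\qf{2,-2a}$ for $d=8$, and $\qf1$ for $d=9$.

\medskip

5.3. {\it The main theorem.}

\smallskip

By Lemma 1 and the corollary of \S4.2, the case $d=3$ of Theorem 4 gives:

\medskip

\n{\bf Theorem 5.} {\it Let $k$ be any field of characteristic $\neq2$, and let $f$, $t$ be quadratic forms over $k$ of ranks $7$ and $27$. There is a smooth cubic surface $V$ over $k$ with $q_{7,V}\simeq f$ and $q_{27,V}\simeq t$ if and only if the following three conditions hold}:

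\smallskip

(i) {\it $f$ is isotropic, say $f=\qf{1,-1}+\qf{-1}q$.}

(ii) $t=\lambda^2q+\qf{1,2}q+6+\qf2$.

(iii) {\it $1$ is a product of five values of $q$; equivalently, $\det q$ is the spinor norm of an element of $\SO(q)$.}

\medskip

\n{\bf Corollary 1.} {\it If $(f,t)$ comes from a smooth cubic surface over an extension of $k$ of odd degree, it comes from one over $k$.}

\smallskip

Indeed (i) and (ii) descend by (1.1), and (iii) descends by Lemma 2.

\medskip

\n{\bf Corollary 2.} {\it If $k$ is infinite, the surface $V$ can be chosen with a $k$-rational line, and with all its lines defined over a Galois extension of $2$-power degree.}

\smallskip

Take the homomorphism $\varphi:\Gamma_k\to H$ constructed in \S2.3. Its image is a 2-group, and it fixes the exceptional class $h-c$ of \S3.3.

\medskip

The del Pezzo surfaces of degree 2 are the double planes branched along smooth quartics, and the set $B$ corresponds to the bitangents. Theorems 3 and 4 therefore give the following analogue of Theorem 5.

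\medskip

\n{\bf Theorem 6.} {\it The trace forms of the $28$ bitangents of the smooth plane quartics over $k$ are exactly the forms $\lambda^2q+7$, where $q$ is any form of rank $7$.}

\medskip

\n{\it Remarks.}

1. Condition (iii) restricts $q_{27,V}$ even when $q_{7,V}$ is not prescribed. Take $k=\R((a_1))\cdots((a_5))$ and $q=\qf{a_1,\dots,a_5}$, which is not admissible. Over this field, the diagonalization of an anisotropic form is unique up to order and squares, by [La 05], VI.1. The form $\lambda^2q+2q$ is anisotropic, and its repeated coefficients are the $a_i$, each occurring twice. So $q$ is the only form of rank 5 for which (ii) gives $t=\lambda^2q+2q+7$, and this $t$ does not come from a cubic surface.

2. In characteristic 2 there is nothing to classify. Each of the two bilinear forms $b$ has a rational vector $z$ with $b(z,z)=1$ and $b(x,x)=b(x,z)^2$ for all $x$, namely $h$ and the unit of the algebra. It is thus the sum of $\qf1$ and an alternating form, and is isometric to the unit form.

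\bigskip

{\bf \S6. Complements.}

\medskip

6.1. {\it Identities between the Stiefel-Whitney invariants.}

\smallskip

Fix a field $k_0$ of characteristic $\neq2$, let $H^*(k_0)$ be its cohomology ring mod 2, and put $e=(-1)$. Let $w_1,\dots,w_4$ be the Stiefel-Whitney invariants of the reflection representation of $\Weyl({\sf E}_6)$. According to [BS 19], \S A.3, they satisfy
$$w_i^2=e^iw_i,\quad w_1w_2=w_3,\quad w_1w_3=ew_3,\quad w_1w_4=w_2w_4=w_3w_4=0.\leqno(6.1)$$
It is asked in [BS 19], \S7.4, whether further identities hold for cubic surfaces. The answer is no, and it only requires Lemma 3.

\medskip

\n{\bf Proposition 1.} {\it A polynomial relation between $w_1,\dots,w_4$, with coefficients in $H^*(k_0)$, which holds for all smooth cubic surfaces over all extensions of $k_0$, is a consequence of} (6.1).

\smallskip

\n{\it Proof.} The relations (6.1) imply $w_2w_3=e^2w_3$, so they reduce any polynomial to a linear combination of $1,w_1,\dots,w_4$. Over $k_0(a_1,\dots,a_4)$, define $\varphi$ by (2.1), using four orthogonal roots, and choose a surface of type $\varphi$. Its invariants are the elementary symmetric functions of $(a_1),\dots,(a_4)$. Together with 1, they are linearly independent over $H^*(k_0)$, as one sees by taking residues.

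\medskip

6.2. {\it Invariants do not detect admissibility.}

\smallskip

We now consider invariants of the forms of rank 5 over the extensions of $k_0$, with values in cohomology mod 2 or in the Witt ring.

\medskip

\n{\bf Proposition 2.} {\it Every such invariant which vanishes on the admissible forms also vanishes on the non-admissible form $q'=\qf{a_1,a_2,a_3,a_1a_2a_3,a_4}$ over $k_0(\sqrt{-1})(a_1,\dots,a_4)$.}

\smallskip

\n{\it Proof.} For forms $q$ of rank $n$, the cohomological invariants have the basis $1,w_1(q),\dots,w_n(q)$ over $H^*(k_0)$, and the Witt invariants have the basis $\lambda^0q,\dots,\lambda^nq$ over the Witt ring of $k_0$ ([Se 03], \S17 and \S27). The forms $\qf1+q_4$, with $q_4$ of rank 4, are admissible. They satisfy
$$w_i(\qf1+q_4)=w_i(q_4),\qquad\lambda^i(\qf1+q_4)=\lambda^iq_4+\lambda^{i-1}q_4.$$
An invariant which vanishes on them is therefore a multiple of $w_5(q)$, or of $\pi(q)=\sum_{i=0}^5(-1)^i\lambda^iq$.

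If $q=\qf{b_1,\dots,b_5}$, then $w_5(q)=(b_1)\cdots(b_5)$, and $\pi(q)$ is the class of the Pfister form $\bigotimes\qf{1,-b_i}$. Since $-1$ is a square, we have $(a_1)(a_2)(a_3)(a_1a_2a_3)=0$, so $w_5(q')=0$. The Pfister form of $q'$ is isotropic, because $\qf{1,a_1}\qf{1,a_2}\qf{1,a_3}$ represents $a_1a_2a_3$; hence $\pi(q')=0$.

\medskip

6.3. {\it The trace form of the exceptional curves in other degrees.}

\smallskip

For $d\geqslant7$, we define $t_X$ in the same way as above; it is 0 if there is no exceptional curve.

\medskip

\n{\bf Proposition 3.} {\it For del Pezzo surfaces of degree $d=3,5,7,9$, the form $t_X$ is determined by $f_X$. For $d=1,2,4,6,8$, it is not, even when $k=\R$.}

\smallskip

\n{\it Proof.} The case $d=3$ is $(*)$, and the case $d=9$ is trivial. If $d=7$, then $f_X=\qf{1,-2,-2a}$ and $t_X=\qf{1,2,2a}$ for the same $a$.

Let $d=5$. The five conjugates $c_i$ of $c$ under $G_4$ satisfy $c_i\cdot c_j=1-\delta_{ij}$, and are a basis of $k\otimes L_4$. The exceptional classes are the $h-c_i-c_j$, $i<j$. Let $p$ be the trace form attached to the set of the $c_i$. The Gram matrix argument of \S4.1 gives $f_X+\qf{-1}=\qf{-1}p+\qf1$, that is, $p=q+2$ with $q=q_\varphi$. Separating the diagonal tensors from the others gives $S^2p=p+\qf2t_X$. By (4.1),
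$$t_X=\lambda^2q+\qf2q+3+\qf2.\leqno(6.2)$$

For the other degrees, we use some classical real surfaces. The signature of $t_X$ is then the number of real exceptional curves. Let $d=8-2s$, with $0\leqslant s\leqslant3$. Blow up $\PP_2$ at one real point and $s$ pairs of conjugate points, and blow up $\PP_1\times\PP_1$ at $s$ pairs of conjugate points, all in general position. In both cases $f_X$ is hyperbolic. The first surface has a real exceptional curve. The second has none, because its invariant divisor classes have even self-intersection.

If $d=1$, the exceptional classes are the $h+\alpha$, where $\alpha$ is a root. In the usual coordinates of ${\sf E}_8$, take the product of the reflections in $\varepsilon_1\pm\varepsilon_2$, $\varepsilon_3\pm\varepsilon_4$, and the product of the reflections in $\varepsilon_1\pm\varepsilon_2$, $\varepsilon_3-\varepsilon_4$, $\varepsilon_5-\varepsilon_6$. By Lemma 3, these involutions come from two real surfaces, which have the same $f_X$ by (2.1). The first involution fixes 24 roots, and the second one fixes 8.

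\medskip

6.4. {\it Questions.}

\smallskip

An irreducible root system whose Weyl group contains $-1$ has an orthogonal basis made of roots. If the roots are non-isotropic over $k$, (2.1) shows that every form of the right rank is a twist of its reflection form. The other types are ${\sf D}_{2m+1}$ and ${\sf E}_6$, which are covered by Theorems 1 and 2, and ${\sf A}_n$. The last case is the problem of characterizing all trace forms; we have nothing to add there to [Se 03], Chap.~IX.

Theorem 4, together with $(*)$ and (6.2), describes the pairs $(f_X,t_X)$ in degrees 3 and 5. In degrees 1, 2 and 4, it describes only $f_X$. Is there a criterion of the same kind for the pairs?

\bigskip

\begin{center}
{\bf Bibliography}
\end{center}

\n[BS 19] E. Bayer-Fluckiger \& J-P. Serre, {\it Lines on cubic surfaces, Witt invariants and Stiefel-Whitney classes}, arXiv:1909.05312.

\n[Co 88] K.R. Coombes, {\it Every rational surface is separably split}, Comment. Math. Helv. 63 (1988), 305-311.

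\n[De 80] M. Demazure, {\it Surfaces de Del Pezzo II-V}, Lecture Notes in Math. 777 (1980), 23-69.

\n[EJ 17] A.-S. Elsenhans \& J. Jahnel, {\it On plane quartics with a Galois invariant Steiner hexad}, arXiv:1708.00071.

\n[GH 19] S. Gille \& C. Hirsch, {\it On the splitting principle for cohomological invariants of reflection groups}, arXiv:1908.08146.

\n[GS 14] S. Galkin \& E. Shinder, {\it The Fano variety of lines and rationality problem for a cubic hypersurface}, arXiv:1405.5154.

\n[Hi 18] C. Hirsch, {\it On the decomposability of mod $2$ cohomological invariants of Weyl groups}, arXiv:1805.04670.

\n[Ka 26] L. Karras, {\it Del Pezzo surfaces of degree $1$ over finite fields}, arXiv:2612.39525.

\n[La 05] T.Y. Lam, {\it Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, AMS, 2005.

\n[LPS 21] M. Levine, S. Pepin Lehalleur \& V. Srinivas, {\it Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces}, arXiv:2101.00482.

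\n[LS 73] P.W.H. Lemmens \& J.J. Seidel, {\it Equiangular lines}, J. Algebra 24 (1973), 494-512.

\n[Ma 74] Y. Manin, {\it Cubic Forms}, North-Holland, 1974; second edition, 1986.

\n[Se 03] J-P. Serre, {\it Cohomological invariants, Witt invariants and trace forms} (notes by S. Garibaldi), Univ. Lecture Ser. 28, AMS, 2003, 1-100.

\n[Sh 91] T. Shioda, {\it An infinite family of elliptic curves over $\mathbf Q$ with large rank via N\'eron's method}, Invent. math. 106 (1991), 109-119.

\n[Wo 66] M.J. Wonenburger, {\it Transformations which are products of two involutions}, J. Math. Mech. 16 (1966), 327-338.

\n[Za 62] H. Zassenhaus, {\it On the spinor norm}, Arch. Math. 13 (1962), 434-451.

\end{document}
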